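# On the Absence of Aging in the Ising SK Model under Arbitrarily Small Non-Hamiltonian Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the heat-bath dynamics of the infinite Ising Sherrington–Kirkpatrick (SK) model, with an asymmetric perturbation of strength $\epsilon$ in the couplings. Simulations have left open whether aging persists below a critical value of $\epsilon$. Assuming the usual separation of the mean-field dynamics into a stationary part and a slow part, we prove that it does not. For every $\epsilon>0$ the Edwards–Anderson plateau vanishes, and correlations decay uniformly in the waiting time. This holds at all $T>0$ if the stationary functions have power-law tails with a non-vanishing effective temperature. In an interval of temperatures extending below $T_c$ it holds with no condition on the tails. No ansatz is made on the form of the slow part.

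## 1 Introduction

Does a spin glass keep aging when detailed balance is slightly broken? Iori and Marinari [1] simulated the Ising SK model with an asymmetry $\epsilon$. They found that aging at $\epsilon=0.1$ is hard to distinguish from aging at $\epsilon=0$, and that correlation times grow faster than the $\epsilon^{-6}$ of the spherical model. They could not decide whether they were seeing a long transient or a phase that is stable below some $\epsilon_c>0$.

The question has remained open. A recent review [2] reports the belief that discrete models need a finite asymmetry to lose their glassy behavior.

Here we show that the mean-field equations of the Ising model have no aging solution of the usual kind at any $\epsilon>0$. The result is a theorem about these equations, under hypotheses on the fast part of the dynamics and on its separation from the slow part. We assume no generalized fluctuation-dissipation relation, no ultrametricity, and nothing about the number of slow time scales.

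Section 2 recalls earlier work and explains the idea. Section 3 defines the model and states the theorem. Section 4 contains the main step, an obstruction to aging. In Section 5 we show that a single spin forgets its past, in particular when the tails are power laws. In Section 6 we analyze the stationary regime and complete the proof. Section 7 contains our conclusions.

## 2 Theory

Hertz, Grinstein and Solla [3] argued that asymmetry suppresses the transition for soft spins. Crisanti and Sompolinsky [4] solved the spherical model, where any asymmetry removes the plateau at $T>0$ and $\tau\sim\epsilon^{-6}$. For Ising spins they solved the fully asymmetric case, and their simulations at partial asymmetry showed decaying correlations [5].

Cugliandolo, Kurchan, Le Doussal and Peliti [6] gave evidence that spherical $p$-spin models stop aging from a random start, although deep stable states survive. Later analytical work on driven or non-reciprocal glasses has mostly relied on the closed equations of spherical models [7, 8, 9]. On the other side, numerical studies of Ising-like models have again found aging at weak asymmetry [10, 11].

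The spherical argument does not carry over, for two reasons. First, the response of an Ising spin with memory obeys no closed equation. Second, in an aging state the frozen local field is not Gaussian. It contains a reaction term produced by the slow part of the response, and this term is what allows the symmetric model to stay marginally stable [12, 13]. A slow response of this kind was already recognized as a possible loophole in [4].

We close the loophole as follows. We clone the system at a time chosen so that the two copies end up a small distance apart. The difference between their slow reaction terms then obeys a homogeneous inequality, with gain close to the symmetry parameter $\eta$. For $\eta<1$ this difference must vanish. The two frozen fields then differ by a Gaussian variable, and this is incompatible with stability.

Some ingredients are borrowed. Clones are a standard probe of aging [14]. Huang and Sellke [15] used interpolation between correlated copies to show that dynamics cannot reach *strictly* stable optima. The last step is a form of the convexity argument known for fully asymmetric models (see e.g. [16]). Section 5 adapts Dobrushin's contraction method and the coupling of chains with long memory [17]. To our knowledge the inequality for the reaction term, which excludes *marginal* states as well, is new.

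## 3 Definitions

As in [1], the couplings are
$$
J_{ij}=\frac{(1-\epsilon)J^{(S)}_{ij}+\epsilon J^{(NS)}_{ij}}{\sqrt{1-2\epsilon+2\epsilon^2}},\qquad 0<\epsilon\le 1 .
$$
Here $J^{(S)}$ is symmetric, $J^{(NS)}$ has independent entries, and all entries have variance $1/N$. Thus
$$
\eta\equiv N\,\overline{J_{ij}J_{ji}}=\frac{(1-\epsilon)^2}{1-2\epsilon+2\epsilon^2}\in[0,1).
$$
The symmetric model has $\eta=1$ and $T_c=1$. The system starts from a random configuration. Spins are updated by heat bath at $\beta=1/T$, in random order rather than in turn.

For $N\to\infty$ the dynamics reduces to that of one spin [5, 12, 18, 19]. Its initial value is $\pm1$ with equal probability. At each ring $\tau$ of a Poisson clock of rate one,
$$
\sigma(\tau)={\rm sign}\,[\beta h(\tau)+\xi_\tau],\qquad 
h(t)=\phi(t)+\eta\int_0^tR(t,s)\sigma(s)\,ds . \tag{1}
$$
The $\xi_\tau$ are independent, with density $\frac12{\rm sech}^2\xi$. We call $\sigma(0)$, the clock and the $\xi_\tau$ the *thermal noise*. The process $\phi$ is centered Gaussian and independent of the thermal noise, and
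$$
E\,\phi(t)\phi(s)=E\,\sigma(t)\sigma(s)=C(t,s),\qquad R(t,s)=\frac{\delta E\sigma(t)}{\delta\theta(s)}, \tag{2}
$$
where $\theta$ is a field added to $h$. We take (1) and (2) as the definition of the infinite system, and consider any solution with $R$ locally bounded. We write $\|X\|=(EX^2)^{1/2}$.

Given $\phi$ and the clock, the logarithmic derivative of the probability of a spin history with respect to $\phi(\tau)$ is $S_\tau=\beta[\sigma(\tau)-\tanh\beta h(\tau)]$. Hence
$$
R(t,s)=E[\sigma(t)S_s\mid\text{ring at }s],\qquad |R|\le\beta . \tag{3}
$$
Let $Z$ be centered, jointly Gaussian with $\phi$, and independent of the thermal noise. Integration by parts gives
$$
E[\sigma(t)Z]=\int R(t,s)\,E[\phi(s)Z]\,ds . \tag{4}
$$
So $\int R(t,s)\phi(s)\,ds$ is the orthogonal projection of $\sigma(t)$ on these Gaussian variables. By (2) we also have $\|\int f\sigma\|=\|\int f\phi\|$ for every integrable $f$.

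Our standing hypothesis is the separation of time scales on which the theory of aging is built [13].

**Hypothesis (H).** There are an even continuous function $C_{st}$ tending to zero at infinity, and an integrable function $R_{st}$ vanishing at negative times, such that the remainders
$$
C_{ag}(t,s)=C(t,s)-C_{st}(t-s),\qquad R_{ag}(t,s)=R(t,s)-R_{st}(t-s)
$$
are slow. That is, for every $\ell$, as $t\to\infty$ and uniformly in $|t'-t|\le\ell$,
$$
\sup_{s\le t+\ell}|C_{ag}(t',s)-C_{ag}(t,s)|\to0,\qquad \int_0^\infty|R_{ag}(t',s)-R_{ag}(t,s)|\,ds\to0 .
$$

Under (H), $C(t+u,t)\to q+C_{st}(u)$, where $q=1-C_{st}(0)$ is the Edwards–Anderson plateau. We put $\chi=\int R_{st}$.

**Theorem.** *There is a constant $T_0<1$ with the following property. Let $\epsilon>0$ and $T>0$, and let $(C,R)$ satisfy (H) and one of these conditions:*

*(a) $T\ge\min(T_0,\eta)$.*

*(b) $R_{st}(t)=O(t^{-1-b})$ for some $b>0$. If $b\le\frac12$, we also require the spectral density of $C_{st}$ to be at least $c|\omega|^{a-1}$ near $\omega=0$, for some $c>0$ and $0<a<2b$.*

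*Then $q=0$, and $\sup_{s\le t}|C(t,s)-C_{st}(t-s)|\to0$ as $t\to\infty$. In particular $C(t_w+t,t_w)\to0$ as $t\to\infty$, uniformly in $t_w$.*

To interpret (b), suppose that $C_{st}\sim t^{-a}$ and $R_{st}\sim t^{-1-b}$ are regular power laws. The fluctuation-dissipation ratio then scales as $t^{a-b}$. Condition (b) fails only if this ratio diverges at least like $t^{a/2}$, so that the effective temperature tends to zero at low frequency.

The hypotheses do not by themselves exclude aging. In the accepted picture of the symmetric model, (H) and (b) hold with $a=b$, and $q>0$ below $T_c$ [12, 13].

We need two preliminary facts.

**Lemma 1.** *$R\ge0$. Consequently, at fixed thermal noise, $\sigma(t)$ is a nondecreasing function of $\phi$.*

*Proof.* Let $R_\pm$ be the positive and negative parts of $R$, and let $r(t)=\int_0^tR_-(t,s)\,ds$. A spin evolving with the kernel $R_+$ is monotone in the field, so its response is nonnegative.

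Run it with the same noise as $\sigma$, with a ring inserted at $s$. As long as the two spins agree, their fields at time $t'$ differ by at most $r(t')$. The probability that they ever disagree before $t$ is therefore at most $\beta[r(s)+\int_0^tr]$. By (3), $R_-(t,s)\le K[r(s)+\int_0^tr]$, with $K$ depending only on $\beta$. Integrating over $s$ gives $r(t)\le K(1+t)\int_0^tr$, and Gronwall's lemma gives $r=0$. ∎

Taking $t'=t-\ell$ in (H) shows that $\int_{t-\ell}^t|R_{ag}(t,s)|\,ds\to0$. It follows that $0\le R_{st}\le\beta$. Since $R_{ag}(t,s)\ge-R_{st}(t-s)$, it also follows that the negative part of $R_{ag}(t,\cdot)$ tends to zero in $L^1$.

The process $\phi(t+\cdot)$ converges in law to $\phi_0+\zeta$. Here $\phi_0$ is a static Gaussian variable of variance $q$, and $\zeta$ is an independent stationary Gaussian process with covariance $C_{st}$. Let $\mu$ be the spectral measure of $\zeta$ and $p$ the density of its absolutely continuous part.

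**Lemma 2.** *Under (H), the variance of $\zeta(t)$ given its past up to $t-u$ is at least*
$$
v(u)={\rm sech}^2(2\beta)\,(1-e^{-u}).
$$
*Moreover $\int\log p(\omega)\,(1+\omega^2)^{-1}d\omega>-\infty$, and $\chi\le1$.*

*Proof.* By (4), $\|h(t)\|\le1+\eta\le2$. Since ${\rm sech}^2\sqrt x$ is convex and decreasing, $E\,{\rm sech}^2\beta h\ge{\rm sech}^2 2\beta$.

Condition on everything except the $\xi_\tau$ of the last ring before $t$. If this ring falls after $t-u$, then $\sigma(t)$ has variance ${\rm sech}^2\beta h(\tau)$, while the spins before $t-u$ are fixed. Any linear prediction of $\sigma(t)$ from those spins thus has mean square error at least $v(u)$.

This is a property of $C$, so it passes to $\phi_0+\zeta$. It then passes to $\zeta$, because $\phi_0$ is the time average of the past. The bound on $\log p$ is Krein's theorem for nondeterministic stationary processes [20]. In particular $p>0$ almost everywhere.

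Finally, let $f$ be bounded with compact support and $\int f=0$, and shift it to late times. The projection of $\int f\sigma$ has norm at most $\|\int f\phi\|$, and by (H) the contribution of $R_{ag}$ to this projection vanishes. Hence
$$
\int|\hat f|^2|\hat R_{st}|^2\,d\mu\le\int|\hat f|^2\,d\mu .
$$
These $\hat f$ are dense in $L^2(\mu)$, since $\mu$ has no atom at zero. So $|\hat R_{st}|\le1$ almost everywhere, and by continuity at $\omega=0$. ∎

## 4 Aging

This section does not use (H). We first construct the clones.

**Lemma 3.** *Let $w$ be a probability density on $[0,t_*]$, and let $0<\delta<\|\int w\sigma\|$. On $[0,t_*]$ one can construct a decomposition $\phi=\phi'+\phi''$ into independent centered Gaussian processes, and a sigma-algebra $\mathcal G$, such that:*

1. *$\phi'$ is $\mathcal G$-measurable, and $\phi''$ is independent of $\mathcal G$ and the thermal noise taken together;*
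2. *$\sigma''=\sigma-E[\sigma\mid\mathcal G]$ has the same covariance as $\phi''$, and this covariance is pointwise nonnegative;*
3. *$\|\int w\sigma''\|=\delta$.*

*Proof.* Regard $\sigma(0)$ as disclosed at an independent time, uniform in $[-1,0]$. For $u\in[-1,t_*]$ let $\mathcal U_u$ be the thermal noise disclosed up to time $u$. Let $\mathcal K_u$ be the set of kernels $D$ such that $D$ and $C-D$ are positive semidefinite, and $D(t,s)=0$ whenever $s<u$. Such kernels satisfy $|D(t,s)-D(t',s)|\le2|t-t'|^{1/2}$, so $\mathcal K_u$ is compact in the uniform norm.

Given $D\in\mathcal K_u$, take independent $\phi'$ and $\phi''$ with covariances $C-D$ and $D$. Let $\mathcal G$ be generated by $\phi'$ and $\mathcal U_u$, and let $\Psi_u(D)\in\mathcal K_u$ be the covariance of $\sigma''$. Equivalently,
$$
\Psi_u(D)(t,s)=C(t,s)-E\,\sigma^1(t)\sigma^2(s),
$$
for two copies that share $\mathcal G$ and are otherwise independent.

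Changing $D$ changes only the cross-covariance of the two Gaussian fields after time $u$. Given the clocks and $\mathcal U_u$, the derivative of each mean spin with respect to the field at such a ring is at most $\beta$. Gaussian interpolation gives
$$
|\Psi_u(D)-\Psi_u(\tilde D)|(t,s)\le\beta^2\int_0^t\!\!\int_0^s|D-\tilde D| .
$$
So $\Psi_u$ has a unique fixed point, $D_u=\lim_n\Psi_u^n(0)$.

Almost surely no ring occurs at a given time, and no tie occurs in (1). Hence $\Psi_u(D)$ is jointly continuous in $u$ and $D$. By compactness and uniqueness, $D_u$ is continuous in $u$. We have $D_{t_*}=0$, and $D_{-1}=C$ because $E\sigma(t)=0$. An intermediate value of $u$ gives property 3.

It remains to check that $\Psi_u$ preserves pointwise nonnegativity. We split the covariance of $\sigma(t)$ and $\sigma(s)$ given $\mathcal G$ into two terms.

For the first, fix $\phi''$ too, and reveal the history of the spin chronologically. The conditional means of $\sigma(t)$ and $\sigma(s)$ are martingales of finite variation. They jump only when the spin takes a new value, and by monotonicity both jump in the direction of that value. Their covariance is the mean sum of the products of these jumps, and is nonnegative.

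The second term is the covariance of the two means given $\phi''$. They are averages, over the clock, of nondecreasing functions of finitely many values of $\phi''$. Pitt's theorem [21] states that nondecreasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated. So this term is nonnegative too. ∎

The next statement says that the dynamics cannot approach a frozen state that is stable or marginal. In it, $m_n$ is a time-averaged magnetization, $H_n$ is the frozen field, and $\rho_n$ is the slow part of the response. Condition (iv) is the de Almeida–Thouless condition.

**Proposition.** *Let $\eta<1$ and $\chi\ge0$. Let $F$ be bounded, with a bounded and uniformly continuous derivative. Let $w_n$ be probability densities and $\rho_n\ge0$ integrable functions, all with compact support in $[0,\infty)$. Put*
$$
m_n=\int w_n\sigma,\qquad H_n=\int w_n\phi+\eta\int\rho_n\sigma .
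$$
*Suppose that*

*(i) $\int\big|\int w_n(t)R(t,s)\,dt-\chi w_n(s)-\rho_n(s)\big|\,ds\to0$;*

*(ii) $\|m_n-F(H_n)\|\to0$;*

*(iii) $EF'(H_n)\to\chi$;*

*(iv) $\limsup EF'(H_n)^2\le1$.*

*Then $\|m_n\|\to0$.*

*Proof.* Suppose that $\|m_n\|$ stays away from zero along a subsequence, and drop the index $n$. Since $Em=0$, the function $F$ is not constant. Apply Lemma 3 with a small $\delta$ independent of $n$, and define
$$
x=\int w\sigma'',\qquad y=\int\rho\,\sigma'',\qquad X=\int w\phi'',\qquad Y=\int\rho\,\phi'' .
$$
The pair $(X,Y)$ is Gaussian and independent of $\mathcal G$. We have $\|X\|=\|x\|=\delta$, $\|Y\|=\|y\|$, and
$$
H=H'+X+\eta y,\qquad H'=E[H\mid\mathcal G].
$$
By (4) and (i), $\|\int\rho\sigma\|\le1+\chi+o(1)$. So $H'$ is bounded in $L^2$.

*Step 1: $\|y\|\to0$.* We may assume $\|y\|>0$. Let $z=Y/\|y\|$, a standard Gaussian variable. Put $e(s)=E[\phi''(s)z]$ and $c=E[Xz]$. By Lemma 3, $0\le e(s)\le1$ and $0\le c\le\delta$. From (4) and (i),
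$$
E[zm]=\chi c+\|y\|+o(1).
$$
Since $E[zm]=E[zx]\le\delta$, we have $\|y\|\le2\delta$ for large $n$. Using (ii) and (iii),
$$
\|y\|=E[zF(H)]-c\,EF'(H)+o(1). \tag{5}
$$

Let $\kappa=(1-\eta)/4$ and $j(y)=\int_0^y\min(1,r^2)\,dr$. By the assumptions on $F'$ there is a $K$ such that, for all real values of $H'$, $X$ and $y$,
$$
|F'(H'+X+\eta y)-F'(H')|\le\kappa+K\,[X^2+j'(y)] . \tag{6}
$$
Therefore the function
$$
f(X,y)=\eta\,[F'(H')+\kappa+KX^2]\,y+\eta K\,j(y)-F(H'+X+\eta y)
$$
is nondecreasing in $y$.

Now vary $z$, keeping $\mathcal G$, the thermal noise and $\phi''-ze$ fixed. Then $X$ is linear in $z$, with slope $c$. Since $e\ge0$ and $\rho\ge0$, Lemma 1 shows that $y$ is a nondecreasing step function of $z$. Thus $f$ has slope $c\,\partial_Xf$ between its jumps, and all its jumps are upward. Gaussian integration by parts gives $E[zf]\ge c\,E[\partial_Xf]$, that is,
$$
E[zF(H)]-c\,EF'(H)\le\eta\,E\big[z\,(F'(H')+\kappa)\,y\big]+\eta K\Big(E[zX^2y]+E[z\,j(y)]-2c\,E[Xy]\Big). \tag{7}
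$$

Because $z$ is independent of $H'$, the first term is at most $\eta(\|F'(H')\|+\kappa)\|y\|$. By (6) and (iv),
$$
\|F'(H')\|\le1+\kappa+O(\delta)+o(1).
$$
The terms $E[zX^2y]$ and $c\,E[Xy]$ are $O(\delta^2)\|y\|$. Since $|j(y)|\le|y|\min(1,|y|)^{1/2}$, Hölder's inequality gives $|E[z\,j(y)]|\le3^{1/4}\|y\|^{3/2}$. Combining (5) and (7),
$$
\|y\|\le\big[\eta(1+2\kappa)+O(\sqrt\delta)\big]\,\|y\|+o(1), \tag{8}
$$
where the implied constant depends only on $F$ and $\eta$. Since $\eta(1+2\kappa)\le(1+\eta)/2<1$, we can fix $\delta$ so that the bracket is smaller than one. Then $\|y\|\to0$.

*Step 2: contradiction.* We now have $\|m-F(H'+X)\|\to0$ and $EF'(H'+X)^2\le1+o(1)$. For real $h$ define
$$
P(h)=\delta^2\,EF'(h+X)^2-{\rm Var}\,F(h+X).
$$
The Gaussian Poincaré inequality says that $P\ge0$, with equality only for affine functions. Since $F$ is bounded and not constant, $P$ is strictly positive. It is also continuous, and $H'$ is bounded in $L^2$, so $\liminf EP(H')>0$. But
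$$
\delta^2=E\,{\rm Var}(m\mid\mathcal G)=\delta^2EF'(H'+X)^2-EP(H')+o(1)\le\delta^2-EP(H')+o(1),
$$
which is impossible. ∎

The asymmetry enters only through (8). At $\eta=1$ the reaction term can sustain itself.

## 5 Power Laws

To apply the Proposition we need to know that, on the fast time scale, the magnetization is a smooth function of the frozen field. Consider the heat-bath spin in the field
$$
h(t)=\theta(t)+\zeta(t)+\eta\int_{-\infty}^tR_{st}(t-s)\sigma(s)\,ds , \tag{9}
$$
with $\theta$ deterministic and locally bounded. It evolves from a time $t_0$, and its path up to $t_0$ is prescribed. Let $\sigma^+$ and $\sigma^-$ be the solutions whose past is identically $+1$ and $-1$. With the same noise, every other solution lies between them. Let $G(t,s)=\delta E\sigma(t)/\delta\theta(s)\ge0$.

We say that the spin *forgets its past* if there is a finite function $\Gamma(\ell)$, decreasing to zero, such that for all $t_0$, all $\theta$ and all pasts,
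$$
E[\sigma^+(t)-\sigma^-(t)]\le\Gamma(t-t_0),\qquad\int_{t_0}^{t-\ell}G(t,s)\,ds\le\Gamma(\ell). \tag{10}
$$

**Lemma 4.** *Under (H) and (b), the spin forgets its past.*

*Proof.* If $b>\frac12$, put $\gamma=b-\frac12$ and $k=0$. Otherwise put $\gamma=b-a/2>0$, and define $k$ as follows.

By Lemma 2 there is an outer function $O(\omega)$ of the upper half plane [20] with
$$
|O(\omega)|^2=\min\big(1,\;p(\omega)|\omega|^{1-a}/c\big).
$$
Its modulus is even, and equal to one near the origin. So $O$ is analytic there, and we can take $O(0)=1$. Let $\hat k=\sqrt c\,(-i\omega)^{(a-1)/2}O(\omega)$. Then $k$ is real, causal and square integrable, and $|\hat k|^2\le p$. Moreover
$$
k=k_0+k_1,\qquad k_0(t)=c_1t^{-(1+a)/2},
$$
where $c_1>0$ and $\hat k_1$ is bounded.

In both cases we can write $\zeta(t)=\zeta^\perp(t)+\int_{-\infty}^tk(t-s)\,dW(s)$, with $W$ a Brownian motion independent of $\zeta^\perp$. We condition on $\zeta^\perp$ and on $W$ before the starting time, and absorb both into $\theta$. It suffices to prove (10) for this conditioned process. It starts afresh at every stopping time, with a new $\theta$ and a new past. We take $t_0=0$.

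*Step 1: the effect of a decaying field.* Let $\lambda$ be a positive measure on $[1,\infty)$. We claim that an extra field $f$ changes the mean spin at any time by
$$
\Delta E\sigma\le K_1\int r^{-1-\gamma}\lambda(dr)\qquad\text{if}\quad 0\le f(t)\le\int(r+t)^{-1-b}\lambda(dr). \tag{11}
$$

Adding a field $f_1$ changes the law of the path by a relative entropy at most $\beta^2\|f_1\|_{L^2}^2/2$. Adding $k*g$ amounts to a shift of $W$, with relative entropy $\|g\|_{L^2}^2/2$. By Pinsker's inequality the mean spin changes by at most $\beta\|f_1\|_{L^2}$ and $\|g\|_{L^2}$, respectively. By monotonicity and Minkowski's inequality, it is enough to dominate $(r+t)^{-1-b}$ by some $f_1+k*g$, with both norms $O(r^{-1-\gamma})$.

For $b>\frac12$ take $f_1=(r+t)^{-1-b}$. Otherwise take
$$
g(s)=c_1^{-1}r^{-1-b}s^{(a-1)/2}\,\mathbf 1_{0<s<r},\qquad f_1=-k_1*g .
$$
Both norms are $O(r^{-1-b+a/2})$, and
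$$
(f_1+k*g)(t)=(k_0*g)(t)\ge r^{-1-b}\min(1,r/t)^{(1+a)/2}\ge(r+t)^{-1-b}.
$$
This proves (11).

If the past is raised by $\Delta(u)\ge0$ at time $-u$, the field is raised by
$$
f_\Delta(t)=\eta\int_0^\infty R_{st}(t+u)\Delta(u)\,du .
$$
By (b), this field is of the form covered by (11), with $r=1+u$.

*Step 2: the first bound in (10).* Let $I(\ell)=\sup_\theta E[\sigma^+(\ell)-\sigma^-(\ell)]$, a nonincreasing function. The fields of the two copies differ by at most $2\chi$. So at each ring they take the same value with conditional probability at least $1-\tanh\beta\chi$, and they then agree until the next ring.

Consider the first time at which they have agreed for $r$ consecutive units. This time is finite, with a tail bound independent of $\theta$. From then on, (11) bounds the difference of their means by $O(r^{-\gamma})$. Since $r$ is arbitrary, $I(\ell)\to0$. Formula (3), applied to the process (9), also gives $G(t,s)\le\beta I(t-s)$.

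*Step 3: the second bound in (10).* Run two copies with the same past and the same noise, in the fields $\theta$ and $\theta+f$, with $f\ge0$. Let $d(t)$ be the difference of their means. Fix $r<L$ and condition on the history up to $t-L$. Let $\Delta(u)$ be the difference of the spins at time $t-L-u$.

After $t-L$ the copies differ in four ways, which we switch on one at a time:

- The current value of the spin contributes at most $I(L)\Delta(0)$.
- The field $f$ contributes at most $\beta L\sup_{[t-L,t]}f$.
- The field $f_\Delta$, during the first $r$ units of time, contributes at most $\beta I(L-r)\int_0^rf_\Delta$.
- The rest of $f_\Delta$ contributes at most $K_2\int(1+r+u)^{-1-\gamma}\Delta(u)\,du$, by (11).

Taking expectations,
$$
d(t)\le\beta L\sup_{[t-L,t]}f+\int d(t-u)\,\nu(du),
$$
where $\nu$ is a positive measure on $[L,\infty)$. Its mass is at most $I(L)+\beta r\chi I(L-r)+K_2r^{-\gamma}/\gamma$. Choose first $r$ and then $L$ so that this is below $\frac12$. We iterate the inequality, and take for $f$ a small constant field acting before $t-\ell$. This gives
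$$
\int_0^{t-\ell}G(t,s)\,ds\le\beta L\sum_{n\ge0}\nu^{*n}\big([\ell-L,\infty)\big).
$$
The right side is finite and tends to zero as $\ell\to\infty$. ∎

Close to $T_c$ no information on the tails is needed.

**Lemma 5.** *There is a $T_0<1$ such that, under (H) and (a), the spin forgets its past.*

*Proof.* Take two copies of (9) with the same noise, ordered pasts, and fields $\theta$ and $\theta+f$ with $f\ge0$. Let $d(t)$ be the difference of their means. We let the clock run at all times, with the rings before $t_0$ having no effect.

Consider a ring at $s$, and let $s-g$ be the previous one. Condition on the clock, on the earlier $\xi_\tau$, and on $\zeta$ up to $s-g$. Both memory terms at time $s$ are then fixed, while $\zeta(s)$ has variance at least $v(g)$ by Lemma 2. So the mean difference of the new spins is at most $\Lambda(g)$ times the difference of the fields, where
$$
\Lambda(g)=\sup_x\beta E\,{\rm sech}^2\beta\big(x+\sqrt{v(g)}\,Z\big)=\beta E\,{\rm sech}^2\big(\beta\sqrt{v(g)}\,Z\big)
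$$
and $Z$ is a standard Gaussian variable. The function $\Lambda$ is decreasing, and smaller than $\beta$ for $g>0$.

The variable $\min(g,u)$ depends only on the clock in $(s-u,s)$, so it is independent of the spins at time $s-u$. Put $\bar\Lambda(u)=E\Lambda(\min(g,u))$, with $g$ exponential of mean one. Then
$$
d(t)\le e^{-(t-t_0)}d(t_0)+\int_{t_0}^te^{-(t-s)}\Big[\beta f(s)+\eta\int_0^\infty R_{st}(u)\bar\Lambda(u)\,d(s-u)\,du\Big]ds . \tag{12}
$$
Since $0\le R_{st}\le\beta$ and $\chi\le1$, the kernel acting on $d$ has mass at most $\eta M(\beta)$, where
$$
M(\beta)=\beta\int_0^{1/\beta}\bar\Lambda(u)\,du<\beta .
$$
The function $M$ is continuous and depends only on $\beta$. So $M<1$ for all $\beta\le1/T_0$, for some $T_0<1$. Under (a) the mass is thus smaller than one, and (12) can be iterated.

With $f=0$ and opposite pasts, the source term is bounded and tends to zero. This gives the first bound in (10). With equal pasts, $G(t,s)$ is bounded by a fixed integrable function of $t-s$. This gives the second. ∎

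## 6 Equilibrium

We now study the local steady state reached on the fast time scale, and prove the Theorem. We use only (H) and (10).

**The spin in a static field.** Take a constant field $\theta=H$ in (9) and let $t_0\to-\infty$. By (10), $\sigma^+$ and $\sigma^-$ converge monotonically to the same stationary process $\sigma^H$. It is a function of $\zeta$ and the thermal noise, and it is nondecreasing in $H$. It is ergodic, because $C_{st}\to0$. Write $\langle\cdot\rangle_H$ for its averages, and put
$$
F(H)=\langle\sigma(0)\rangle_H,\qquad G^H(u)=\langle\sigma(u)S_0\mid\text{ring at }0\rangle_H .
$$

By a *local observable* we mean $\sigma(t)$, $\sigma(t)\sigma(t-u)$, or $\sigma(t)\sum_\tau f(t-\tau)S_\tau$ with $f$ bounded and of compact support. If two copies with the same clock have spins and fields that are close in mean, their local observables are close in mean too.

By (10), $E|\sigma^H(0)-\sigma^{H'}(0)|\le\Gamma(0)|H-H'|$. So averages of local observables are uniformly continuous in $H$. Again by (10), their values at finite $t_0$ converge uniformly in $H$ as $t_0\to-\infty$. The tails of the response are uniformly small as well. Therefore
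$$
F'(H)=\int_0^\infty G^H(u)\,du ,
$$
and $F'$ is bounded and uniformly continuous. For the same reasons (4) holds for $\sigma^H$, with $\zeta$ and $G^H$ in place of $\phi$ and $R$.

**The late-time limit.** Take $t_n\to\infty$. Let $\rho_n$ be the positive part of $R_{ag}(t_n,\cdot)$, and let $A_n=\int\rho_n\sigma$. By (H), for bounded $u$ the field in (1) is
$$
h(t_n+u)=\phi(t_n+u)+\eta A_n+\eta\int_0^{t_n+u}R_{st}(t_n+u-s)\sigma(s)\,ds+o(1).
$$
By (4), $\|A_n\|\le1+\chi+o(1)$. Along a subsequence, $A_n$ and the shifted noises and spin converge jointly in law.

The update rule passes to the limit, because the $\xi_\tau$ have a bounded density. The limiting spin thus solves (9) on the whole line, with the static field
$$
H=\phi_0+\eta A ,
$$
where $A$ is the limit of $A_n$.

This field is random, and it may be correlated with the noise. However, the spin lies between $\sigma^{H_1}$ and $\sigma^{H_2}$ for all rationals $H_1<H<H_2$. Apply the ergodic theorem to these countably many processes, and use continuity in $H$. It follows that the time average of each local observable converges in mean to its average $\langle\cdot\rangle_H$, taken at the sampled value of $H$.

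By (H) and (3), the expectations of the two-time local observables do not depend on time in the limit. Hence
$$
q+C_{st}(u)=E\langle\sigma(u)\sigma(0)\rangle_H,\qquad R_{st}(u)=E\,G^H(u). \tag{13}
$$
Averaging the first identity over $u$ and integrating the second, we find
$$
q=EF(H)^2,\qquad\chi=EF'(H). \tag{14}
$$

**Stability.** Fix $H$, and let $f$ be bounded with compact support. Projecting $\int f(\sigma^H-F(H))$ on the linear functionals of $\zeta$ gives
$$
\int|\hat f|^2\,|\hat G^H|^2\,d\mu\le\Big\langle\Big(\int f\,(\sigma-F(H))\Big)^2\Big\rangle_H .
$$
By (13) and (14), the average of the right side over $H$ is $\int|\hat f|^2d\mu$. So $E|\hat G^H(\omega)|^2\le1$ for $\mu$-almost every $\omega$. By Lemma 2 this holds for Lebesgue-almost every $\omega$. Letting $\omega\to0$,
$$
EF'(H)^2\le1 . \tag{15}
$$

**End of the proof.** Let $w_n$ be uniform on $[t_n,t_n+\ell_n]$. If $\ell_n\to\infty$ slowly enough, the pair $(m_n,H_n)$ of the Proposition converges in law to $(F(H),H)$. Conditions (ii)–(iv) then follow from (14) and (15).

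For (i), the average of $R_{st}(t-\cdot)$ with weight $w_n$ differs from $\chi w_n$ by $o(1)$ in $L^1$. By (H), the average of $R_{ag}(t,\cdot)$ differs from $\rho_n$ by $o(1)$ in $L^1$. The Proposition now gives $\|m_n\|\to0$. Since $\|m_n\|^2\to q$, we conclude that $q=0$.

Finally, let $w$ be uniform on $[t,t+\ell]$. For every $s\le t$,
$$
\Big|\int w(t')\,C(t',s)\,dt'\Big|\le\Big\|\int w\sigma\Big\| .
$$
As $t\to\infty$, the square of the right side tends to $\ell^{-2}\int_0^\ell\!\int_0^\ell C_{st}(u-u')\,du\,du'$. By (H), the integral on the left equals
$$
C_{ag}(t,s)+\int w(t')\,C_{st}(t'-s)\,dt'+o(1),
$$
uniformly in $s$. Both averages of $C_{st}$ vanish as $\ell\to\infty$, uniformly in $s$. Therefore $\sup_{s\le t}|C_{ag}(t,s)|\to0$. Together with Lemmas 4 and 5, this proves the Theorem. ∎

## 7 Conclusions

Within the usual description of aging, the infinite Ising SK model has no critical asymmetry. Under (H) and either (a) or (b), every $\epsilon>0$ removes the plateau and leaves a finite correlation time. In this framework, aging at small $\epsilon$ such as that seen in [1] is a transient.

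The limit $\epsilon\to0$ is singular. At $\epsilon=0$ the fluctuation-dissipation theorem in the stationary regime gives $\chi=\beta(1-q)$, and Lemma 2 then forces $q\ge1-T$. The mechanism that removes this plateau is the contraction (8). Its margin is of order $1-\eta\simeq\epsilon^2$, about one per cent at $\epsilon=0.1$, so a very long transient is not surprising.

The result has the following limits.

- Hypothesis (H) is assumed, not derived. We do not exclude a solution that never becomes stationary at finite time differences.
- Below $\min(T_0,\eta)$ we need condition (b), or some other proof of (10). The $T_0$ given by our estimates is close to $1$.
- The limit $N\to\infty$ is taken first, from a random start. Stable states that this dynamics cannot reach may exist, as in [6].
- We show that the correlation time is finite, but we do not determine how it diverges as $\epsilon\to0$.

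## References

[1] G. Iori and E. Marinari, J. Phys. A **30** (1997) 4489; cond-mat/9611106.

[2] M. Fruchart and V. Vitelli, *Nonreciprocal many-body physics*, arXiv:2602.11111.

[3] J. Hertz, G. Grinstein and S. Solla, AIP Conf. Proc. **151** (1986) 212.

[4] A. Crisanti and H. Sompolinsky, Phys. Rev. A **36** (1987) 4922.

[5] A. Crisanti and H. Sompolinsky, Phys. Rev. A **37** (1988) 4865.

[6] L. F. Cugliandolo, J. Kurchan, P. Le Doussal and L. Peliti, Phys. Rev. Lett. **78** (1997) 350.

[7] L. Berthier, J.-L. Barrat and J. Kurchan, Phys. Rev. E **63** (2000) 016105.

[8] O. Garcés and D. Levis, arXiv:2607.25782.

[9] G. Garcia Lorenzana, A. Altieri, G. Biroli, M. Fruchart and V. Vitelli, Phys. Rev. Lett. **135** (2025) 187402; A. Auffinger and R. Biswas, arXiv:2610.38230.

[10] E. Marinari and D. A. Stariolo, cond-mat/9712106.

[11] J. Garnier-Brun, M. Benzaquen and J.-P. Bouchaud, Phys. Rev. X **14** (2024) 021039.

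[12] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25** (1982) 6860.

[13] L. F. Cugliandolo and J. Kurchan, J. Phys. A **27** (1994) 5749.

[14] A. Barrat, R. Burioni and M. Mézard, J. Phys. A **29** (1996) 1311.

[15] B. Huang and M. Sellke, arXiv:2501.06427.

[16] J. P. L. Hatchett et al., J. Phys. A **37** (2004) 6201; cond-mat/0403172.

[17] X. Bressaud, R. Fernández and A. Galves, Electron. J. Probab. **4** (1999), no. 3.

[18] H. Eissfeller and M. Opper, Phys. Rev. E **50** (1994) 709.

[19] G. Szamel, arXiv:2611.04078.

[20] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem*, Academic Press (1976).

[21] L. D. Pitt, Ann. Probab. **10** (1982) 496.
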